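# The cost of perfect state transfer is cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $D$ we construct a simple unweighted graph with $O(D^2)$ vertices, $O(D^3)$ edges and maximum degree $O(D)$ that has perfect state transfer between two vertices at distance $D$. All three bounds are optimal up to constant factors, also among signed and oriented graphs. Previous constructions had size exponential in $D$. This answers a question asked by Godsil in 2008 and settles two problems of Coutinho and Guo. We also show that, for each fixed $r$, oriented graphs of size polynomial in $D$ can have multiple state transfer on $r$ vertices at pairwise distance at least $D$.

## 1. Introduction

A *graph* is finite, simple and unweighted. The continuous quantum walk on a graph or signed graph with adjacency matrix $A$ is $U(t)=\exp(\mathrm i tA)$. On an oriented graph, with skew-symmetric $(0,\pm1)$ adjacency matrix $A$, it is $U(t)=\exp(tA)$. There is *perfect state transfer* (PST) from $a$ to $b$ if $U(\tau)e_a=\gamma e_b$ for some $\tau>0$ and some scalar $\gamma$. Distances are measured in the underlying graph.

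The purpose of PST is to move a quantum state over a long distance, so a basic question is how large the graph must be. Godsil [8, §8] asked for a good estimate of the minimum number of edges in a graph with PST at distance $D$.

### Previous results

**Upper bounds.** Christandl, Datta, Ekert and Landahl [4] showed that the hypercube, with $2^D$ vertices, has PST at distance $D$. For even $D$, so does a Cartesian power of $P_3$, with $3^{D/2}$ vertices. The best bound we know is due to Kay [12], who obtained about $2^{0.606D}$ vertices for even $D$ and $2^{0.614D}$ for odd $D$. He asked whether exponential size is necessary.

**Lower bounds.** Coutinho [5] proved that $\Omega(D^3)$ edges are needed, and asked for either an exponential lower bound or a polynomial construction. The maximum degree must be $\Omega(D)$; see [12].

Coutinho and Guo [6] posed the two sides of this gap as open problems. Their Problem 2.1 asks for a lower bound on the number of edges that is a power of the diameter with exponent greater than $3$. Their Problem 2.2 asks for an infinite family of size polynomial in the diameter. In November 2026, Osborne and Houck [13] determined the cost of a weaker notion, peak state transfer, and recorded that no polynomial family was known for PST.

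### New results

**Theorem 1.**

(a) *There is an absolute constant $C$ with the following property. For every $D\ge1$, some connected bipartite graph with at most $CD^2$ vertices, at most $CD^3$ edges and maximum degree at most $CD$ has PST between two vertices at distance exactly $D$. The same holds for an orientation of this graph.*

(b) *Every graph, signed graph or oriented graph with PST at distance $D$ has at least $D^2/(2\pi)$ vertices, at least $D^3/(4\pi^2)$ edges, and maximum degree at least $D/(2\pi)$.*

In all three classes, the minimum number of edges is therefore $\Theta(D^3)$ and the minimum number of vertices is $\Theta(D^2)$. Problem 2.2 of [6] has a positive solution, and the bound sought in Problem 2.1 is false.

Part (a) is the main result. Part (b) adds the quadratic vertex bound to the known bounds; the edge bound alone gives only $\Omega(D^{3/2})$ vertices.

In an oriented graph there can be PST between every two vertices of a set of size greater than two. This is called *multiple state transfer* [10]. Godsil and Zhang [11] asked whether the set can have more than four vertices. Chan, Pantangi, Razafimahatratra and Sin [3] proved an upper bound of six for oriented normal Cayley graphs. Song [14] answered the question affirmatively; his examples include sets of sizes five and six. The point of our second theorem is that such transfer is possible over long distances at polynomial cost.

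**Theorem 2.** *For every $r\ge3$ there is a constant $c(r)$ with the following property. For every $D\ge3$, some connected oriented graph with at most $D^{c(r)}$ vertices has multiple state transfer on $r$ vertices at pairwise distance at least $D$.*

### The idea

In the hypercube, the walk from a vertex stays in the span of the indicator vectors of the distance layers. On this span it is the walk on a path with weights $\sqrt{k(D+1-k)}$.

Suppose another graph has an equitable distance partition whose quotient is a multiple of this path. For even $k$, the size of its $k$th layer is then $\binom Dk$ times a rational square. Near $k=D/2$ this forces exponential size.

We avoid this obstruction by storing the binomial coefficient in the *entries* of a vector. The all-ones vector of length $N$ is replaced by a positive integer vector with the same norm and only $O(\log N)$ coordinates. We choose it so that its orthogonal complement is spanned by small integer vectors. A rounding argument then links consecutive layers, exactly, by matrices with small positive integer entries.

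We write $X\ll Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$.

## 2. Two lemmas on integer vectors

Call $x\in\mathbb Z^w$ *flexible* if it satisfies the following two conditions.

* **(F1)** Its entries are positive, have greatest common divisor $1$, and satisfy $\max_i x_i\le3\min_i x_i$.
* **(F2)** The real space $x^\perp$ is spanned by the columns of an integer matrix $K_x$, each of whose rows has $\ell^1$-norm at most $30$.

Equivalently, (F2) asks for a system of homogeneous integer linear equations whose solution space is $\mathbb Rx$, such that the absolute values of all the coefficients of any one variable sum to at most $30$. An all-ones vector is flexible, by the equations $x_i=x_{i+1}$.

**Lemma 3.** *For every integer $N\ge1$ there is a flexible vector $x\in\mathbb Z^w$ with $\|x\|^2=N$ and $w\asymp\log(2N)$.*

*Proof.* If $N<176$, take the all-ones vector of length $N$. Otherwise let $L\ge1$ be maximal with $(4L+40)4^L\le N$. Then $L\asymp\log(2N)$. Put
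$$M=2^L,\qquad d_j=M+2^j-1\quad(0\le j\le L).$$
Choose $v\in\{M,M+1\}$ so that
$$R=N-\sum_{j=0}^Ld_j^2-v^2-32M^2$$
is even. Since $d_j,v\le2M$, we have $R\ge0$.

Write $R=qM^2+R'$ with $0\le R'<M^2$. Maximality of $L$ gives $q<16L+176$. The number $R'$ is even, so Lagrange's four-square theorem gives
$$R'=2(g_1^2+g_2^2+g_3^2+g_4^2),\qquad 0\le g_i<M.$$
Let the entries of $x$ be:

* $d_0,\dots,d_L$;
* the nine numbers $v$ and $2M\pm g_i$ for $1\le i\le4$;
* $q$ further copies of $M$.

Then $\|x\|^2=N$ and $w=L+10+q\asymp\log(2N)$. All entries lie in $[M,3M)$, and $d_1-d_0=1$. This proves (F1).

For (F2), note that $d_{j+1}-d_j=2^j$. Hence the entries of $x$ satisfy the following equations.

1. $d_{j+2}-d_{j+1}=2(d_{j+1}-d_j)$ for $0\le j\le L-2$.
2. $d_0=2(d_L-d_{L-1})$.
3. Each of the nine numbers equals $c\,d_0+\sum_{j<L}\varepsilon_j(d_{j+1}-d_j)$, where $c\in\{1,2\}$ and $\varepsilon_j\in\{0,1\}$ are read from its binary expansion.
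4. The first further copy of $M$ equals $d_0$, and each later copy equals the preceding one.

Regard these as linear equations in the coordinates. By 1 and 2, the difference of the first two coordinates determines the first $L+1$ coordinates. By 3 and 4, these determine the rest. So the solution space is $\mathbb Rx$.

For each of the first $L+1$ variables, the four types of equation contribute at most $6$, $3$, $18$ and $1$, respectively, to the sum of absolute coefficients. For any other variable this sum is at most $2$. ∎

The next lemma uses coordinatewise rounding in a lattice, in the spirit of Babai [1].

**Lemma 4.** *Let $x\in\mathbb Z^w$ and $y\in\mathbb Z^{w'}$ be flexible. Let $\alpha,\beta$ be positive integers such that*
$$\alpha\|y\|^2=\beta\|x\|^2\qquad\text{and}\qquad\mu:=\sqrt{\frac{\alpha\beta}{ww'}}\ge5000 .$$
*Then there is a $w'\times w$ integer matrix $B$, with all entries in $[1,10\mu]$, such that*
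$$Bx=\alpha y,\qquad B^Ty=\beta x.\tag{1}$$

*Proof.* First, (1) has the real solution
$$B_*=\sqrt{\alpha\beta}\,\frac{yx^T}{\|y\|\,\|x\|}.$$
By (F1), the entries of $x/\|x\|$ lie between $1/(3\sqrt w)$ and $3/\sqrt w$, and similarly for $y$. So the entries of $B_*$ lie in $[\mu/9,9\mu]$.

Second, (1) has an integer solution. By (F1) there are integer vectors $u,v$ with $u^Tx=v^Ty=1$. Put $\eta=\alpha\|y\|^2=\beta\|x\|^2$ and
$$B_0=\alpha\,yu^T+\beta\,vx^T-\eta\,vu^T.$$
Then $B_0x=\alpha y+\eta v-\eta v$ and $B_0^Ty=\eta u+\beta x-\eta u$, as required.

The columns of $B_*-B_0$ lie in $y^\perp$ and its rows lie in $x^\perp$. Therefore $B_*-B_0=K_yTK_x^T$ for some real matrix $T$. Round each entry of $T$ to a nearest integer to obtain $T'$, and set
$$B=B_0+K_yT'K_x^T .$$
This integer matrix satisfies (1). By (F2), every entry of
$$B-B_*=K_y(T'-T)K_x^T$$
has absolute value at most $30\cdot\frac12\cdot30=450$. Since $\mu\ge5000$, the entries of $B$ lie in $[1,10\mu]$. ∎

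## 3. Proof of Theorem 1(a)

For $D\le3$ use the hypercube. Assume $D\ge4$, and write $\bar k=\min(k,D-k)$ for $1\le k\le D-1$.

The graph will consist of vertices $a$ and $b$ joined by two parallel strands, indexed by $p\in\{2,3\}$. Using two strands lets us treat every $D$, whatever its factorization. Let $s$ be a positive multiple of $6$, to be fixed in Step 3. The implied constants in Steps 1–3 do not depend on $s$.

### Step 1. Parameters

Let $\rho_k^{(p)}$ be the largest power of $p$, possibly $1$, that is strictly less than $\sqrt{D/\bar k}$. Then
$$\tfrac13\sqrt{D/\bar k}\le\rho_k^{(p)}<\sqrt{D/\bar k},\qquad
\rho_k^{(p)}\mid\rho_1^{(p)},\qquad
\rho_k^{(p)}/\rho_{k-1}^{(p)}\in\{1/p,1,p\}.\tag{2}$$

The integers $\rho_1^{(2)}$ and $\rho_1^{(3)}$ are coprime, and their product is less than $D$. Choose $1\le u\le\rho_1^{(3)}$ with $u\rho_1^{(2)}\equiv D\pmod{\rho_1^{(3)}}$. Put $D_2=u\rho_1^{(2)}$ and $D_3=D-D_2$. Each $D_p$ is then a positive multiple of $\rho_1^{(p)}$.

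Now fix $p$ and drop the superscript. Define
$$c_k=\gcd(D,\bar k!),\qquad
N_k=\frac{D_p}{\rho_k}\cdot\frac{c_k^2}{D}\binom Dk\qquad(1\le k\le D-1).$$
The identity $\bar k\binom D{\bar k}=D\binom{D-1}{\bar k-1}$ shows that $D$ divides $\bar k!\binom Dk$. Hence $D$ divides $c_k\binom Dk$, and $N_k$ is a positive integer.

For $2\le k\le D-1$ we have
$$k\,\frac{c_{k-1}}{c_k}\in\mathbb Z,\qquad(D+1-k)\,\frac{c_k}{c_{k-1}}\in\mathbb Z.\tag{3}$$
Indeed, if $k\le D/2$, then $c_k/c_{k-1}$ is an integer dividing $k$. If $k-1\ge D/2$, then $c_{k-1}/c_k$ is an integer dividing $D+1-k$. In the remaining case $k=(D+1)/2$, we have $c_k=c_{k-1}$.

### Step 2. Vectors

We choose flexible vectors $x_k\in\mathbb Z^{w_k}$ with $\|x_k\|^2=N_k$. For $k=1$ and $k=D-1$, take the all-ones vector of length $N_k=D_p/\rho_1$. For the other $k$, use Lemma 3. We claim that
$$\bar k\ll w_k\ll\sqrt{\bar kD}.\tag{4}$$

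If $\bar k=1$, then $1\le w_k\le3\sqrt D$ by (2). If $\bar k\ge2$, we use $(D/\bar k)^{\bar k}\le\binom Dk\le(eD/\bar k)^{\bar k}$ to get
$$\frac{2^{\bar k-1}}{\bar k}\le\frac1D\binom Dk\le N_k\le D^2\binom Dk\le\binom Dk^3\le\Big(\frac{eD}{\bar k}\Big)^{3\bar k}.$$
Thus $\bar k\ll\log(2N_k)\ll\bar k\log(eD/\bar k)\ll\sqrt{\bar kD}$, which proves (4).

### Step 3. Matrices

For $2\le k\le D-1$, put $R_k=\max(\rho_{k-1},\rho_k)$ and
$$\alpha_k=\frac{s\rho_k}{R_k}\cdot k\,\frac{c_{k-1}}{c_k},\qquad
\beta_k=\frac{s\rho_{k-1}}{R_k}\cdot(D+1-k)\,\frac{c_k}{c_{k-1}}.$$
These are positive integers, by (2), (3) and $6\mid s$. The identity $k\binom Dk=(D+1-k)\binom D{k-1}$ gives
$$\alpha_kN_k=\frac{sD_p\,c_{k-1}c_k}{DR_k}\;k\binom Dk=\beta_kN_{k-1}.$$

Let $\mu_k=\sqrt{\alpha_k\beta_k/(w_{k-1}w_k)}$. We have $\alpha_k\beta_k\asymp s^2\bar kD$ and $\overline{k-1}\asymp\bar k$. By (4) and (2),
$$s\ll\mu_k\ll s\sqrt{D/\bar k}\ll s\min(\rho_{k-1},\rho_k).$$
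We can therefore fix $s$, independently of $D$, $k$ and $p$, so that
$$\mu_k\ge5000\qquad\text{and}\qquad10\mu_k\le\ell_k:=s^2\min(\rho_{k-1},\rho_k).$$
Lemma 4 now gives integer matrices $B_k$, with entries in $[1,\ell_k]$, such that
$$B_kx_{k-1}=\alpha_kx_k,\qquad B_k^Tx_k=\beta_kx_{k-1}.\tag{5}$$

### Step 4. The graph

For $1\le k\le D-1$, layer $k$ of the strand consists of $w_k$ cells, each with $s^2\rho_k$ vertices. Number the vertices of each cell $0,1,2,\dots$.

For $2\le k\le D-1$, join vertex $u$ in cell $j$ of layer $k-1$ to vertex $v$ in cell $i$ of layer $k$ when
$$(u-v)\bmod\ell_k\ \in\ \{0,1,\dots,(B_k)_{ij}-1\}.$$
Both cell sizes are multiples of $\ell_k$. Hence each vertex of cell $i$ has $(B_k)_{ij}R_k/\rho_k$ neighbours in cell $j$, and each vertex of cell $j$ has $(B_k)_{ij}R_k/\rho_{k-1}$ neighbours in cell $i$.

Take the disjoint union of the two strands, and let $V_k$ be the union of their $k$th layers. Add a vertex $a$ adjacent to all of $V_1$ and a vertex $b$ adjacent to all of $V_{D-1}$. Put $V_0=\{a\}$ and $V_D=\{b\}$. Note that
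$$|V_1|=|V_{D-1}|=s^2(D_2+D_3)=s^2D.\tag{6}$$

The result is a simple graph whose edges join consecutive layers. For $k\ge1$, each vertex of $V_k$ has a neighbour in $V_{k-1}$. So the graph is connected and bipartite, and $a$ and $b$ are at distance $D$.

By (2) and (4), $\rho_kw_k\ll D$. Since $s$ is an absolute constant, every layer has $O(D)$ vertices. The graph therefore has $O(D^2)$ vertices, maximum degree $O(D)$ and $O(D^3)$ edges.

### Step 5. State transfer

Let $A$ be the adjacency matrix. For $1\le k\le D-1$, let $z_k$ be the vector supported on $V_k$ that, in each strand, takes the value $(x_k)_i/c_k$ on cell $i$. Put $z_0=se_a$ and $z_D=se_b$.

We claim that, for $1\le k\le D$,
$$(Az_{k-1})|_{V_k}=sk\,z_k,\qquad(Az_k)|_{V_{k-1}}=s(D+1-k)\,z_{k-1}.\tag{7}$$
For $2\le k\le D-1$, equation (5) shows that in either strand the cell values of the two left sides are
$$\frac{R_k}{\rho_k}\cdot\frac{B_kx_{k-1}}{c_{k-1}}=sk\,\frac{x_k}{c_k},\qquad
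\frac{R_k}{\rho_{k-1}}\cdot\frac{B_k^Tx_k}{c_k}=s(D+1-k)\,\frac{x_{k-1}}{c_{k-1}}.$$
For $k=1$ and $k=D$, the claim follows from (6), because $z_1$ and $z_{D-1}$ are the indicator vectors of $V_1$ and $V_{D-1}$.

With $z_{-1}=z_{D+1}=0$, (7) says that
$$Az_k=s(D+1-k)\,z_{k-1}+s(k+1)\,z_{k+1}.$$
It follows by differentiation that
$$\psi(t)=\sum_{k=0}^D(\cos st)^{D-k}(\mathrm i\sin st)^k\,z_k$$
satisfies $\psi'=\mathrm iA\psi$ and $\psi(0)=z_0$. Hence $\psi(t)=U(t)z_0$, and
$$U\Big(\frac{\pi}{2s}\Big)e_a=\mathrm i^De_b .$$

Finally, orient every edge from its even layer to its odd layer, and let $A'$ be the skew adjacency matrix. Let $\Lambda$ be diagonal, with entries $1$ on even layers and $\mathrm i$ on odd layers. Then $\Lambda^{-1}A'\Lambda=\mathrm iA$, so the oriented graph also has PST from $a$ to $b$. (This last observation is from [9].) ∎

## 4. Proof of Theorem 1(b)

We may assume the graph is connected. Write $U(t)=\exp(\mathrm itH)$, where $H=A$ for a graph or signed graph and $H=-\mathrm iA$ for an oriented graph. Suppose there is PST from $a$ to $b$, at distance $D\ge 1$.

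**The transfer time is bounded.** This step is standard. Let $\Phi$ be the set of eigenvalues of $H$ whose eigenspaces are not orthogonal to $e_a$. Since $a\ne b$, we have $|\Phi|\ge2$.

We use the following theorem of Godsil [9]; see also [11, §10]. If a Hermitian matrix with algebraic entries has PST from $a$ to another vertex, then the ratio of any two nonzero differences of elements of $\Phi$ is rational.

Thus these differences generate a group $\delta\mathbb Z$, where $\delta>0$ is an algebraic integer. The set $\Phi$ consists of the poles of $((xI-H)^{-1})_{aa}$. This rational function is a quotient of two characteristic polynomials with integer coefficients, so $\Phi$ is closed under algebraic conjugation. Hence every conjugate of $\delta$ is $\pm\delta$. It follows that $\delta^2\in\mathbb Z$, and so $\delta\ge1$.

The vector $U(2\pi/\delta)e_a$ is a multiple of $e_a$. Reducing the transfer time modulo $2\pi/\delta$, we obtain a real $\tau$ with $|\tau|\le\pi$ such that $U(\tau)e_a$ is a multiple of $e_b$.

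**A speed limit.** Let $V_k$ be the set of vertices at distance $k$ from $a$. For $1\le k\le D$, let $\sigma_k>0$ be the operator norm of the block of $H$ between $V_{k-1}$ and $V_k$. Let $F$ be the diagonal matrix with entry $\sum_{1\le j\le\min(k,D)}1/\sigma_j$ on $V_k$.

The commutator $FH-HF$ is the sum of a block superdiagonal matrix and a block subdiagonal matrix, and all their blocks have norm at most $1$. So $\|FH-HF\|\le2$.

For $\psi(t)=U(t)e_a$, the function $\langle\psi(t),F\psi(t)\rangle$ therefore has derivative at most $2$ in absolute value. Comparing $t=0$ with $t=\tau$ gives
$$\sum_{k=1}^D\frac1{\sigma_k}\le2\pi .$$
Two applications of the Cauchy–Schwarz inequality yield
$$\sum_{k=1}^D\sigma_k\ge\frac{D^2}{2\pi},\qquad\sum_{k=1}^D\sigma_k^2\ge\frac{D^3}{4\pi^2}.$$

The operator norm is at most the Frobenius norm, so $\sigma_k^2$ is at most the number of edges between $V_{k-1}$ and $V_k$. This gives the edge bound. It also gives
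$$\sigma_k\le\sqrt{|V_{k-1}||V_k|}\le\tfrac12\big(|V_{k-1}|+|V_k|\big),$$
and summing over $k$ gives the vertex bound. Finally, some $\sigma_k$ is at least $D/(2\pi)$, while $\sigma_k\le\|H\|$ is at most the maximum degree. ∎

## 5. Proof of Theorem 2

We start from a weighted example and lengthen it by a symmetric power, as in Feder's bosonic construction [7]. We then make the weights integral using quaternions. Last, we remove the weights by an equitable partition, a standard device (see [2], and [14] for oriented graphs).

### Step 1. A weighted example

Choose distinct $t_1,\dots,t_r\in[0,2\pi)$ with rational sines and cosines. For $i<j$, choose a positive integer $m_{ij}$ such that the rational number
$$c_{ij}=-\cos\big(m_{ij}(t_i-t_j)\big)$$
is positive. This is possible because every angle in $(0,\pi]$ has a multiple in $(\pi/2,\pi]$. Expand
$$f(t)=\prod_{i<j}\frac{c_{ij}+\cos(m_{ij}t)}{c_{ij}+1}=\sum_{m=0}^M\omega_m\cos(mt).$$
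The $\omega_m$ are nonnegative rationals, $f(0)=1$, and $f(t_i-t_j)=0$ for $i\ne j$.

By the four-square theorem, there are $q_m\in\mathbb Q^4$ with $\|q_m\|^2=\omega_m$. Put $n=8(M+1)$ and
$$u(t)=\bigoplus_{m=0}^Mq_m\otimes(\cos mt,\ \sin mt)\in\mathbb R^n .$$
Then $u(t)=\exp(tS_0)u(0)$ for an integer skew-symmetric matrix $S_0$, and $\langle u(t),u(t')\rangle=f(t-t')$. In particular, $u(t_1),\dots,u(t_r)$ are rational and orthonormal. A product of at most $r$ rational reflections sends them to the standard basis vectors $e_1,\dots,e_r$.

Conjugate $S_0$ by this product and clear denominators. We obtain an integer skew-symmetric $n\times n$ matrix $S$ and times $\tau_{ij}$ with
$$\exp(\tau_{ij}S)e_i=e_j\qquad(1\le i,j\le r).$$
Since $u$ is periodic, we may take $\tau_{ij}>0$. All these data depend only on $r$.

### Step 2. The symmetric power

Consider the homogeneous polynomials of degree $D$ in $\xi_1,\dots,\xi_n$. Use the basis $\xi^\nu/\sqrt{\nu!}$, where $\nu$ runs over multi-indices with $|\nu|=D$.

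Let $S_D$ be the matrix of the derivation $\sum_{i,j}S_{ij}\,\xi_i\,\partial/\partial\xi_j$. Its only possibly nonzero entries are
$$(S_D)_{\kappa+e_i,\,\kappa+e_j}=S_{ij}\sqrt{(\kappa_i+1)(\kappa_j+1)}\qquad(|\kappa|=D-1,\ i\ne j).\tag{8}$$
So $S_D$ is skew-symmetric. The exponential of a derivation is multiplicative, and hence $\exp(\tau_{ij}S_D)\,\xi_i^D=\xi_j^D$.

### Step 3. Integer weights

For $m\ge1$, let $Q_m$ be the $4\times4$ integer matrix of left multiplication by an integer quaternion of norm $m$, so that $Q_m^TQ_m=mI$. Define orthogonal matrices by $O_0=I$ and $O_m=m^{-1/2}Q_mO_{m-1}$.

For any multi-index $\nu$, let $\lambda_1\ge\dots\ge\lambda_n$ be its entries in decreasing order, and put
$$G_\nu=O_{\lambda_1}\otimes\dots\otimes O_{\lambda_n}.$$
Passing from $\kappa$ to $\kappa+e_i$ changes exactly one term of the sorted sequence, from $\kappa_i$ to $\kappa_i+1$. Therefore
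$$Z_{\kappa,i}:=\sqrt{\kappa_i+1}\;G_{\kappa+e_i}G_\kappa^T=I\otimes\dots\otimes Q_{\kappa_i+1}\otimes\dots\otimes I$$
is an integer matrix.

Let $G=\bigoplus_{|\nu|=D}G_\nu$ and $W=G(S_D\otimes I_{4^n})G^T$. By (8), the nonzero blocks of $W$ have the form $S_{ij}Z_{\kappa,i}Z_{\kappa,j}^T$. So $W$ is an integer skew-symmetric matrix. Its order is at most $4^n(D+1)^n$, and its entries have absolute value at most $E:=D\max_{i,j}|S_{ij}|$.

For $1\le j\le r$, let $a_j$ be the first coordinate in the block $\nu=De_j$. Call these coordinates *terminals*. The matrices $G_{De_j}$ are all equal, so
$$\exp(\tau_{ij}W)e_{a_i}=e_{a_j}.$$

In the graph of nonzero entries of $W$, one step changes each entry of $\nu$ by at most $1$. The terminals are therefore at pairwise distance at least $D$. Each terminal has at most $n4^n$ neighbours.

### Step 4. Removing the weights

Since $D\ge3$, no two terminals are adjacent or have a common neighbour. For a nonterminal $v$, put $h_v=|W_{va}|$ if $v$ is adjacent to a terminal $a$, and $h_v=1$ otherwise. Let
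$$s=E\prod_vh_v\le E^{\,1+rn4^n}.$$

Keep each terminal as a single vertex, and replace each nonterminal $v$ by a cell of $(sh_v)^2$ vertices. Join each terminal to every vertex in the cells of its neighbours.

For adjacent nonterminals $u,v$, the number $\ell=sh_uh_v$ divides both cell sizes and is at least $|W_{uv}|$. Number the vertices of each cell consecutively. Fix an order for the two cells, and join two of their vertices when the difference of their numbers modulo $\ell$ lies in $\{0,\dots,|W_{uv}|-1\}$. This gives a biregular bipartite graph of density $|W_{uv}|/\ell$.

Orient all edges according to the signs of the entries of $W$. Let $A$ be the resulting skew adjacency matrix. Let $P$ be the matrix whose columns are the normalized indicator vectors of the cells, with each terminal counted as a cell.

The quotient weight between a terminal $a$ and a neighbouring cell $v$ has absolute value $sh_v=s|W_{va}|$. Between nonterminal cells it has absolute value
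$$\frac{|W_{uv}|}{\ell}\,(sh_u)(sh_v)=s|W_{uv}|.$$
Hence $AP=P(sW)$, and there is PST from $a_i$ to $a_j$ at time $\tau_{ij}/s$.

The terminals remain at pairwise distance at least $D$. The number of vertices is at most $4^n(D+1)^n(sE)^2\le D^{c(r)}$ for a suitable constant $c(r)$. Because there is PST between them, the terminals lie in one component, which is the required oriented graph. ∎

## 6. Remaining questions

The constant $C$ produced by our proof is very large, and we have not tried to optimize it. It would be interesting to know whether the minimum number of edges is asymptotic to a constant times $D^3$, and whether the exponent in Theorem 2 can be made independent of $r$.

Our graphs are not regular, so Theorem 1 does not address the Laplacian walk. For that walk, Osborne and Houck [13] prove an exponential lower bound when the distance partition is almost equitable. We do not know whether polynomial size is possible without that hypothesis.
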